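\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ri}{{\mathrm i}}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\Spin}{{\rm Spin}}
\newtheorem{theorem}{Theorem}

\begin{document}
\allowdisplaybreaks

\title{Laplace-Runge-Lenz vector for any spin in any dimension:\\ classification and exact solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Schr\"odinger operators with a matrix potential in $d\ge2$ dimensions whose total angular momentum and Laplace-Runge-Lenz vector generate the Fock algebra. The spin representation is arbitrary, and only the principal part of the vector is prescribed. All potentials are found explicitly. They include a continuous family which violates the usual ansatz and has a deformed Balmer spectrum. For every system we obtain all eigenvalues, their multiplicities, and the eigenvectors in closed form. In particular, the three-dimensional models of Nikitin are solved for every spin.
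\end{abstract}
\maketitle

\section{Introduction}

The Laplace-Runge-Lenz (LRL) vector explains why the levels of the hydrogen atom do not depend on the orbital momentum. Pauli \cite{Pauli} used it to compute these levels, and Fock \cite{Fock} and Bargmann \cite{Barg} identified the group SO(4) behind his computation. In $d$ dimensions the group is SO($d+1$) \cite{BI}.

This symmetry survives for some neutral particles with spin, whose potentials are matrices. The first example was the planar model of Pron'ko and Stroganov \cite{PS}, which was extended to any spin in \cite{Pr} and solved in \cite{N12a}. A three-dimensional model with spin $\frac12$ was found in \cite{N12b}, and its uniqueness was proved in \cite{N13a}. Nikitin \cite{N13} then postulated a form of the LRL vector for arbitrary spin $s$ in three dimensions and determined the potentials compatible with it. He computed energy levels for $s=\frac12,1,\frac32$ and eigenvectors for $s=\frac12,1$. For $s=\frac32$ the eigenvectors were reduced to fourth order equations, which were left unsolved.

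In $d$ dimensions, spinors and vectors were treated in \cite{N14}, where an explicit model for a general representation was considered out of reach. Antisymmetric tensors had appeared earlier as sectors of the supersymmetric hydrogen atom, solved by Kirchberg, L\"ange, Pisani and Wipf \cite{KLPW}. Recently Quesne \cite{Q} rederived the spinor case from an algebra so($d+1,1$) and proposed higher spins for future work.

Here we treat every $d\geq2$ and every finite-dimensional spin representation, reducible or not.
\begin{itemize}
\item The form of the LRL vector is derived from its commutation relations (Theorem \ref{T1}). It can contain one term which is absent from the ansatz of \cite{N13,N14}.
\item All potentials are found (Theorem \ref{T2}). Besides the coupling constant, they depend on a highest weight and on a real parameter $\theta$ that comes from the new term.
\item All eigenvalues, multiplicities and eigenvectors are obtained, and the remaining spectrum is shown to be absolutely continuous (Theorem \ref{T3}).
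\end{itemize}

We use Fock's stereographic projection and, as in \cite{Q}, the conformal algebra of momentum space. In that space our potentials are instances of the Knapp--Stein intertwining operators \cite{KS}. Fourier transforms of such operators have been studied in representation theory \cite{DMPPT,LOY}, and recurrences like our (\ref{rec}) are the basis of the spectrum generating method of Branson, \'Olafsson and \O rsted \cite{BOO}. The proofs below do not rely on these results. The facts about the rotation group which we need are collected in the Appendix.

\section{Runge-Lenz vector with spin}

We set $\hbar=m=1$ and write $r=|x|$, $n=x/r$, $L_{ab}=x_ap_b-x_bp_a$. Indices $a,b,c$ run from $1$ to $d$ and indices $i,j$ from $1$ to $d-1$. Repeated indices of these kinds are summed, and braces denote anticommutators. For the hydrogen atom the potential is $-\alpha/r$ and the LRL vector is $\frac12\{p_b,L_{ab}\}-\alpha n_a$.

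To introduce spin, we realize $\Spin(d)$ in the Clifford algebra $\{e_a,e_b\}=2\delta_{ab}$ and identify a vector $x$ with $x_ae_a$. Let $\rho$ be a unitary representation of $\Spin(d)$ in a finite-dimensional space $W$. The spin matrices $S_{ab}=-S_{ba}$ are defined by $\rho(e^{te_ae_b})=e^{2\ri tS_{ab}}$, $a\ne b$. Put
\begin{gather*}
J_{ab}=L_{ab}+S_{ab},\qquad H=\tfrac12p^2+V(x),
\end{gather*}
where $V$ is a Hermitian matrix, smooth for $x\neq0$.

By an \emph{LRL vector} of $H$ we mean formally self-adjoint differential operators $K_a$, with matrix coefficients smooth for $x\ne0$, such that $K_a-\frac12\{p_b,L_{ab}\}$ has order at most one and
\begin{gather}
[J_{ab},H]=[K_a,H]=0,\qquad [J_{ab},K_c]=\ri(\delta_{ac}K_b-\delta_{bc}K_a),\label{al1}\\
[K_a,K_b]=-2\ri HJ_{ab}.\label{al2}
\end{gather}
These are the relations of the hydrogen atom. On a negative energy level they define the algebra so($d+1$).

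For $V=0$ one such vector is $K^0_a=\frac12\{p_b,J_{ab}\}=J_{ab}p_b+\frac\ri2(d-1)p_a$. Indeed, since $p$ and $K^0$ are vectors with respect to $J$,
\begin{gather}\label{free}
[K^0_a,p_b]=\ri(\delta_{ab}p^2-p_ap_b),\qquad [K^0_a,p^2]=0,\qquad [K^0_a,K^0_b]=-\ri p^2J_{ab}.
\end{gather}

\section{Determining equations}

Any LRL vector can be written as $K_a=K^0_a+\frac12\{D_{ab},p_b\}+U_a$ with Hermitian matrices $D_{ab}(x)$ and $U_a(x)$. The second order terms of $[K_a,H]=0$ give the Killing equations $\nabla_cD_{ab}+\nabla_bD_{ac}=0$. Hence the symbol $D_{ab}p_b$ equals $t_a+\tau_a$, where $t_a$ does not depend on $x$, while $\tau_a$ is linear in $x$ and $p\cdot\nabla\tau_a=0$. Here $\nabla$ is the gradient in $x$. Each of $t$, $\tau$, $U$ is a vector with respect to $J$.

Let $Z_a$ be any vector operator of order $k$ with principal symbol $z_a$. Up to terms of order $k$ we have $[K^0_a,Z_b]=[J_{ac},Z_b]p_c+J_{ac}[p_c,Z_b]$. So the terms of order $k+1$ in $[K^0_a,Z_b]-[K^0_b,Z_a]$ have the symbol
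\begin{gather}\label{sym}
\ri(p_az_b-p_bz_a)-\ri(L_{ac}\nabla_cz_b-L_{bc}\nabla_cz_a),\qquad L_{ac}\nabla_c=x_a\,p\cdot\nabla-p_a\,x\cdot\nabla .
\end{gather}
By (\ref{free}) and (\ref{sym}), the second order terms of (\ref{al2}) give
\begin{gather}\label{second}
\ri(p_at_b-p_bt_a)+2\ri(p_a\tau_b-p_b\tau_a)+[t_a+\tau_a,t_b+\tau_b]=0.
\end{gather}
We shall use repeatedly that the map $\ad_M=[M,\cdot\,]$ has real eigenvalues when $M$ is Hermitian.

Set $x=0$ in (\ref{second}) and contract with $p_af_b$, where $|p|=1$ and $f\perp p$. We get $[p\cdot t,f\cdot t]=-\ri f\cdot t$, so $f\cdot t=0$. Since $t$ is linear in $p$, this means that $t_a=Xp_a$ for a constant Hermitian matrix $X$. It commutes with all $S_{ab}$ because $t$ is a vector. The part of (\ref{second}) linear in $x$ now reads
\begin{gather*}
(2\ri+\ad_X)(p_a\tau_b-p_b\tau_a)=0.
\end{gather*}
Hence $\tau_a=\varphi(x)p_a$ with $\varphi$ linear, and $p\cdot\nabla\tau_a=0$ forces $\varphi=0$.

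Put $K^1_a=K^0_a+Xp_a$ and $U_a=x_aV+Y_a$. The operator $\frac12\{p_b,L_{ab}\}$ equals $p_b\,g_a^{bc}\,p_c$ with $g_a^{bc}=x_a\delta_{bc}-\frac12(x_b\delta_{ac}+x_c\delta_{ab})$. Using this form we find
\begin{gather}\label{KH}
[K_a,H]=\tfrac\ri2\{\Theta_{ab},p_b\}-\tfrac\ri2\{S_{ab}+\delta_{ab}X,\nabla_bV\}+[Y_a,V],\\
\Theta_{ab}=\nabla_bY_a-\ri[J_{ab},V]-\delta_{ab}Q,\qquad Q=\ri[X,V]-V-x\cdot\nabla V.\nonumber
\end{gather}
Thus $\nabla_bY_a=\delta_{ab}Q$. Since $d\geq2$, the matrix $Q$ is constant, and $Y_a=Qx_a+y_a$ with constant $y_a$.

By (\ref{free}) we have $[K^1_a,K^1_b]=-\ri p^2J_{ab}$. Apply (\ref{sym}) to $z_a=U_a=x_a(V+Q)+y_a$. The first order terms of $[K_a,K_b]+2\ri HJ_{ab}$ then have the symbol
\begin{gather}\label{first}
-L_{ab}(2\ri+\ad_X)Q+(\ri+\ad_X)(p_ay_b-p_by_a).
\end{gather}
It vanishes only if $Q=0$ and $y_a=0$. We arrive at
\begin{gather}\label{K}
K_a=\tfrac12\{p_b,J_{ab}\}+Xp_a+x_aV,
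\end{gather}
and (\ref{KH}) leaves the conditions
\begin{gather}
[J_{ab},V]=0,\qquad V+x\cdot\nabla V=\ri[X,V],\label{D1}\\
\{S_{ab}+\delta_{ab}X,\nabla_bV\}=0.\label{D2}
\end{gather}

Conversely, suppose that (\ref{K})--(\ref{D2}) hold. Then (\ref{al1}) follows from (\ref{KH}). By (\ref{first}), the operator $Z=[K_a,K_b]+2\ri HJ_{ab}$ is multiplication by a matrix $Z(x)$. This matrix is constant because $Z$ commutes with $H$. On the other hand, (\ref{D1}) gives $V(tx)=t^{-1}t^{\ri X}V(x)t^{-\ri X}$ for $t>0$. The matrix $Z$ is linear in $V$, and the operators $K^1_a$ and $x_b$ from which it is built have opposite degrees of homogeneity. So $Z$ obeys the same scaling law, and therefore $Z=0$. We have proved the following.

\begin{theorem}\label{T1}
Operators $K_a$ form an LRL vector of $H$ if and only if they have the form (\ref{K}), where $X$ is a constant Hermitian matrix commuting with all $S_{ab}$, and $V$ satisfies (\ref{D1}) and (\ref{D2}).
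\end{theorem}

For $X=0$ these are the ansatz and the determining equations of \cite{N13,N14}.

\section{Potentials for arbitrary representations}

The general solution of (\ref{D1}) is
\begin{gather}\label{V}
V(x)=\frac1r\,r^{\ri X}\rho(g)\Lambda\rho(g)^{-1}r^{-\ri X},\qquad g\in\Spin(d),\quad ge_dg^{-1}=n,
\end{gather}
where $\Lambda=V(e_d)$ is a Hermitian matrix commuting with $\Spin(d-1)$. By covariance it suffices to impose (\ref{D2}) at $x=e_d$. There
\begin{gather*}
\nabla_iV=\ri[B_i,\Lambda],\qquad \nabla_dV=-\Lambda+\ri[X,\Lambda],\qquad B_i=S_{id}.
\end{gather*}

Let $C=\frac12S_{ab}S_{ab}$ and $C'=\frac12S_{ij}S_{ij}=C-B_iB_i$. The component $a=d$ of (\ref{D2}) is $\{X,\Lambda\}=-\ri[C-X^2,\Lambda]$. On a block between joint eigenspaces of $C$ and $X$, the left side multiplies $\Lambda$ by a real number and the right side by an imaginary one. Hence this component is equivalent to
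\begin{gather}\label{E1}
\{X,\Lambda\}=0,\qquad[C,\Lambda]=0.
\end{gather}
Since $[C',B_i]=\ri\{S_{ij},B_j\}$, the components $a=i$ then become
\begin{gather}\label{E2}
[[C',B_i],\Lambda]=\{B_i,(1-2\ri X)\Lambda\}.
\end{gather}

Let $W_\lambda$ be the irreducible representation with highest weight $\lambda$. We write $\bar\lambda=\lambda$ for odd $d$; for even $d$, $\bar\lambda$ is $\lambda$ with the sign of its last entry reversed. Under $\Spin(d-1)$ the space $W_\lambda$ splits into inequivalent irreducible subspaces $W_\mu$, with projectors $\Pi_\mu$. The weight $\mu=(\mu_1,\dots,\mu_q)$, $q=\lfloor\frac{d-1}2\rfloor$, runs over the set $P(\lambda)=P(\bar\lambda)$ defined by $\mu_k-\lambda_k\in\mathbb Z$ and
\begin{gather*}
\lambda_1\ge\mu_1\ge\lambda_2\ge\dots\ge\lambda_q\ge|\mu_q|\quad(d\text{ odd}),\\
\lambda_1\ge\mu_1\ge\lambda_2\ge\dots\ge\mu_q\ge|\lambda_{q+1}|\quad(d\text{ even}).
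\end{gather*}
For $d=2$ this set consists of one empty weight. Put
\begin{gather*}
m_k=\mu_k+\tfrac{d-1}2-k.
\end{gather*}
Up to an additive constant, $C'$ equals $\sum_km_k^2$ on $W_\mu$. We denote the blocks $\Pi_{\mu'}B_i\Pi_\mu$ collectively by $B^{\mu'\mu}$, and the unit vectors in the space of weights by $\varepsilon_k$.

Decompose $W$ into irreducible subspaces on which $X$ is a scalar. Let $M:W_{\lambda'}\to W_\lambda$ be a nonzero block of $\Lambda$, with $X=\theta$ on $W_\lambda$. By (\ref{E1}), $X=-\theta$ on $W_{\lambda'}$, and $C$ takes the same value on both spaces. By Schur's lemma $M=\sum M_\mu$, where $\mu\in P(\lambda)\cap P(\lambda')$ and each $M_\mu$ is zero or invertible. When $\mu$ is changed to $\mu^+=\mu+\varepsilon_k$, the eigenvalue of $C'$ grows by $2m_k+1$. So by fact (A1) of the Appendix, equation (\ref{E2}) is equivalent to
\begin{gather}
\begin{split}
(m_k+\ri\theta)B^{\mu^+\mu}M_\mu&=(m_k+1-\ri\theta)M_{\mu^+}B^{\mu^+\mu},\\
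(m_k+\ri\theta)M_\mu B^{\mu\mu^+}&=(m_k+1-\ri\theta)B^{\mu\mu^+}M_{\mu^+},
\end{split}\label{off}\\
B^{\mu\mu}M_\mu+M_\mu B^{\mu\mu}=0.\label{diag}
\end{gather}
Here $B$ acts in $W_\lambda$ when it stands to the left of $M$ and in $W_{\lambda'}$ when it stands to the right. Blocks with absent weights are zero.

The numerical factors in (\ref{off}) can vanish only for $k=q$, and only if $d$ is odd, $\theta=0$ and $\lambda$ has integer entries. We call this the \emph{exceptional case}.

Outside the exceptional case, suppose that $M_\mu\ne0$ and that $\mu\pm\varepsilon_k$ belongs to $P(\lambda)$ or to $P(\lambda')$. Then (\ref{off}) and (A1) give $M_{\mu\pm\varepsilon_k}\neq0$. Both sets are products of intervals, so they coincide and all $M_\mu$ are nonzero.

In the exceptional case $m_q=\mu_q$. Induction on $|\mu_q|$ in (\ref{off}) gives $M_\mu=0$ for $\mu_q\ne0$. The preceding argument then shows that the slices $\mu_q=0$ of the two sets coincide.

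In either case we obtain $\lambda'\in\{\lambda,\bar\lambda\}$ for $d\ge4$. For $d=2,3$ the same follows from the equality of the values of $C$. The possibility $\lambda'=\lambda\ne\bar\lambda$ is excluded: all $M_\mu$ would be nonzero scalars, and (\ref{diag}) would give $B^{\mu\mu}=0$ for all $\mu$, contrary to (A2).

Hence $\lambda'=\bar\lambda$, and $M_\mu=c_\mu I\Pi_\mu$, where $I:W_{\bar\lambda}\to W_\lambda$ is the unitary map defined in (A2). It is the identity if $\bar\lambda=\lambda$. Now (\ref{diag}) holds automatically, and (\ref{off}) reduces to
\begin{gather}\label{rec}
(m_k+\ri\theta)c_\mu=(m_k+1-\ri\theta)c_{\mu+\varepsilon_k}.
\end{gather}
Up to a common factor, the only solution is
\begin{gather}\label{c}
c_\mu=\prod_{k=1}^q\frac{\Gamma(m_k+\ri\theta)}{\Gamma(m_k+1-\ri\theta)},\qquad\text{or}\qquad
c_\mu=\delta_{\mu_q0}\prod_{k=1}^{q-1}\frac1{m_k}\quad\text{in the exceptional case.}
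\end{gather}
We write $\Omega_{\lambda,\theta}=I\sum_\mu c_\mu\Pi_\mu$.

Thus $\Lambda$ couples the summands of type $(\lambda,\theta)$ only to those of type $(\bar\lambda,-\theta)$, through $\Omega_{\lambda,\theta}$ tensored with an arbitrary matrix on the multiplicity spaces. If the two types coincide, both factors are Hermitian and we diagonalize that matrix. Otherwise we take its singular value decomposition. This gives the classification.

\begin{theorem}\label{T2}
The Hamiltonian $H$ admits an LRL vector if and only if, after a constant unitary transformation, it is a direct sum of free Hamiltonians and of systems (\ref{V}) of the following two types.

{\rm I.} $\bar\lambda=\lambda$, $\theta=0$, and
\begin{gather*}
W=W_\lambda,\qquad X=0,\qquad \Lambda=\alpha\,\Omega_{\lambda,0},\qquad\alpha\in\mathbb R\setminus\{0\}.
\end{gather*}

{\rm II.} $(\bar\lambda,-\theta)\neq(\lambda,\theta)$, and
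\begin{gather*}
W=W_\lambda\oplus W_{\bar\lambda},\qquad X=\begin{pmatrix}\theta&0\\0&-\theta\end{pmatrix},\qquad
\Lambda=\alpha\begin{pmatrix}0&\Omega_{\lambda,\theta}\\ \Omega_{\lambda,\theta}^\dag&0\end{pmatrix},\qquad\alpha>0.
\end{gather*}
\end{theorem}

In particular, an irreducible $W_\lambda$ carries a nonzero potential exactly when $\bar\lambda=\lambda$. This potential is unique up to the coupling constant, and its LRL vector necessarily has $X=0$.

\section{Energy spectrum and eigenvectors}

We now solve a system of type I or II, and put $s=|\lambda_1|$. From $\nabla\cdot n=(d-1)/r$ we get $(d-1)\int|\psi|^2/r\le2\|\psi\|\|\nabla\psi\|$. Hence the quadratic form of $H$ is closed and semibounded on the Sobolev space ${\cal H}=H^1(\mathbb R^d;W)$. We take the self-adjoint operator defined by this form.

Give ${\cal H}$ the scalar product $\langle\phi,(p^2+1)\psi\rangle$. Then
\begin{gather*}
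A=(p^2+1)^{-1}V
\end{gather*}
is bounded and self-adjoint in ${\cal H}$. By the scaling law of $V$, for $\kappa>0$,
\begin{gather}\label{BS}
H\psi=-\tfrac12\kappa^2\psi\quad\Longleftrightarrow\quad\psi(x)=\kappa^{-\ri X}\phi(\kappa x),\quad A\phi=-\tfrac12\kappa\phi .
\end{gather}
So we have to diagonalize $A$.

\subsection{Fock projection}

Add a generator $e_0$ to the Clifford algebra and put $g(p)=(1+pe_0)/\sqrt{1+p^2}\in\Spin(d+1)$. The map $p\mapsto g(p)e_0g(p)^{-1}$ is the inverse stereographic projection onto $S^d$. Consider square integrable functions $F:\Spin(d+1)\to W$ such that $F(gh)=\rho(h)^{-1}F(g)$ for $h\in\Spin(d)$. With each $F$ associate the function $\phi$ whose Fourier transform is
\begin{gather}\label{Fock}
\hat\phi(p)=(1+p^2)^{-\frac{d+1}2-\ri X}F(g(p)).
\end{gather}
The measure on the sphere is proportional to $(1+p^2)^{-d}dp$, so (\ref{Fock}) is a multiple of a unitary map onto ${\cal H}$. Left translations of $F$ therefore define a unitary representation of $\Spin(d+1)$ in ${\cal H}$. The subgroup $\Spin(d)$ acts by the usual rotations, with generators $J_{ab}$.

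To find the other generators, note that to first order in $t$
\begin{gather*}
(1+te_ae_0)(1+pe_0)=(1+p'e_0)(1-te_ap),\qquad p'=p+t\big((1-p^2)e_a+2p_ap\big).
\end{gather*}
With $\partial_a=\partial/\partial p_a=-\ri x_a$, it follows that $J_{0a}$ acts on $\hat\phi$ as
\begin{gather*}
G_a=-\tfrac\ri2\big((1-p^2)\partial_a+2p_ap_b\partial_b+(d+1+2\ri X)p_a+2\ri S_{ab}p_b\big)=K^1_a-\tfrac12x_a(p^2+1).
\end{gather*}
Thus $K_a=G_a+x_a(H+\frac12)$, and the two operators agree on the level $\kappa=1$.

We claim that $A$ commutes with $\Spin(d+1)$. It clearly commutes with rotations. For the formal adjoint $G_a^\dag$ in $L^2$ we have
\begin{gather*}
G_a^\dag V-VG_a=[K^1_a,V]+[x_aV,\tfrac12p^2],
\end{gather*}
and this is the expression (\ref{KH}) with $Y_a=0$. It vanishes in the sense of distributions, including at the origin. Indeed, (\ref{D1}) holds in this sense because $V$ is locally integrable and covariant under rotations and dilations. For $d\ge3$ the same is true of (\ref{D2}), since $\nabla V$ is locally integrable. For $d=2$ it is true because $V$ anticommutes with $S_{12}$ and $X$.

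Therefore, in the scalar product of ${\cal H}$,
\begin{gather*}
(G_a\phi,A\phi')=(\phi,AG_a\phi')
\end{gather*}
whenever the corresponding $F$ and $F'$ are smooth and vanish near the point $p=\infty$. For $d\geq2$ such functions are dense in the first order Sobolev space on $S^d$. So the identity holds for all smooth $F$ and $F'$, in particular on the finite-dimensional isotypic components. This proves the claim.

\subsection{Highest vectors}

By Frobenius reciprocity, ${\cal H}$ is spanned by the functions $F(g)=\pi g^{-1}v$. Here $v$ lies in an irreducible representation $U$ of $\Spin(d+1)$, and $\pi:U\to W$ commutes with $\Spin(d)$. By the branching rule, $U$ contains $W_\lambda$ (or $W_{\bar\lambda}$) exactly when its highest weight is
\begin{gather*}
(l,\mu),\qquad l=s,s+1,s+2,\dots,\qquad\mu\in P(\lambda),
\end{gather*}
and then it contains it once. We take weights with respect to $J_{d0},J_{12},J_{34},\dots$. The eigenspace $J_{d0}=l$ of $U$ is a copy of $W_\mu$, and we call it the top space.

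Let ${\cal T}_l\subset{\cal H}$ be the sum of the top spaces of all components with a given $l$. Then $\dim{\cal T}_l=\dim W$. The operator $A$ preserves each ${\cal T}_l$ and is determined by its restrictions to these spaces.

For real $z\ne0$ define
\begin{gather}\label{Phi}
\Phi_l(z)=|z|^{2l}\rho\big(ze_d/|z|\big).
\end{gather}
If $z=|z|(e_d\cos\vartheta+f\sin\vartheta)$ with a unit vector $f\perp e_d$, then $\Phi_l(z)=|z|^{2l}\exp(2\ri\vartheta f_iS_{id})$. By (A3), $W_\lambda$ and $W_{\bar\lambda}$ embed in the spinor power ${\cal S}^{\otimes2l}$, where (\ref{Phi}) becomes $(\gamma\cdot z\,\gamma_d)^{\otimes2l}$. Hence $\Phi_l$ is a homogeneous matrix \emph{polynomial} of degree $2l$, and we can use it for complex $z$. Note that $\Phi_l(e_d)=1$.

By (A3) we can also realize $U$ in ${\cal S}^{\otimes 2l}$. A top vector $v$ then satisfies $\gamma_d=1$ in each tensor factor. On this eigenspace of $\gamma_d$, the element $1-pe_0$ acts as
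\begin{gather*}
1-\ri\gamma\cdot p=-\ri\,\gamma\cdot(p+\ri e_d)\,\gamma_d .
\end{gather*}
It follows that $F(g(p))=(-\ri)^{2l}(1+p^2)^{-l}\Phi_l(p+\ri e_d)\pi v$.

Put $N=l+\frac{d-1}2$ and $\chi_\beta(r)=r^\beta{\cal K}_\beta(r)$, where ${\cal K}_\beta$ is the modified Bessel function of the second kind. The inverse Fourier transform of $(1+p^2)^{-\beta-d/2}$ is a nonzero multiple of $\chi_\beta$. So by (\ref{Fock}) every element of ${\cal T}_l$ has the form
\begin{gather}\label{top}
\phi_w=\Phi_l(p+\ri e_d)\,\chi_{l+\frac12+\ri X}(r)\,w,\qquad w\in W,\quad p=-\ri\nabla.
\end{gather}
Since the dimensions agree, $w\mapsto\phi_w$ is an isomorphism of $W$ onto ${\cal T}_l$. It commutes with $\Spin(d-1)$.

Consequently, for each $w$ there is a $w'$ with $A\phi_w=\phi_{w'}$, that is,
\begin{gather}\label{ww}
V\phi_w=(p^2+1)\phi_{w'}.
\end{gather}
We find $w'$ by letting $r\to\infty$ on the ray $x=re_d$. For $r>0$,
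\begin{gather*}
(p^2+1)\chi_\beta=(2\beta+d-2)\chi_{\beta-1},\qquad\nabla\chi_\beta=-x\chi_{\beta-1},\qquad
\chi_\beta=\sqrt{\tfrac\pi2}\,r^{\beta-\frac12}e^{-r}\big(1+O(r^{-1})\big).
\end{gather*}
So to leading order $p$ may be replaced by $\ri n$, and on the ray $\Phi_l(p+\ri e_d)$ becomes the number $(2\ri)^{2l}$. With $c=\sqrt{\pi/2}\,(2\ri)^{2l}$ we get
\begin{gather*}
V\phi_w=c\,r^{l-1+\ri X}e^{-r}\big(\Lambda w+O(r^{-1})\big),\\
(p^2+1)\phi_{w'}=c\,r^{l-1+\ri X}e^{-r}\big(2(N+\ri X)w'+O(r^{-1})\big).
\end{gather*}
Comparing with (\ref{ww}) gives $w'=\frac12(N+\ri X)^{-1}\Lambda w$. The eigenvalue problem (\ref{BS}) is thus reduced to the finite matrix equation
\begin{gather}\label{mat}
\Lambda w=-\kappa(N+\ri X)w.
\end{gather}

\subsection{The spectrum}

For type I, equation (\ref{mat}) gives $\kappa=-\alpha c_\mu/N$ on $W_\mu$. For type II it splits into $2\times2$ blocks on $W_\mu\oplus W_\mu$, with the roots $\kappa=\pm\alpha|c_\mu|/\sqrt{N^2+\theta^2}$. For each root the solutions $w$ form one copy of $W_\mu$. Each positive root therefore produces one irreducible multiplet $(l,\mu)$, and there are no other negative eigenvalues.

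A multiplet is spanned by the ordinary rotations of its top space. Indeed, the stabilizer of the top space in so($d+1,\mathbb C$) contains $J_{d0}$ and, for one choice of the sign, all $J_{i0}\pm\ri J_{id}$. Together with so($d,\mathbb C$) these span the whole algebra, so the Poincar\'e--Birkhoff--Witt theorem applies.

It remains to consider $E\geq0$. The potential is relatively form compact, so the essential spectrum is $[0,\infty)$. The unitary group $\psi(x)\mapsto e^{td/2}e^{-\ri tX}\psi(e^tx)$ conjugates $H$ into $\frac12e^{2t}p^2+e^tV$. The resolvent of this operator is smooth in $t$ in norm, and the derivative of the operator at $t=0$ is $H+\frac12p^2$.

By the virial theorem, every normalized eigenvector has $E=-\frac12\|\nabla\psi\|^2<0$. Moreover, the inequality $H+\frac12p^2\ge H$ is a strict Mourre estimate on every compact interval in $(0,\infty)$. Under the smoothness just noted, such an estimate excludes singular spectrum in the interval \cite{Mo,ABG}. We can now state the result.

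\begin{theorem}\label{T3}
Let $H$ be of type {\rm I} or {\rm II}. Let $l=s,s+1,\dots$ and $N=l+\frac{d-1}2$. Let $\mu$ run over all of $P(\lambda)$ for type {\rm II}, and over the weights with $\alpha c_\mu<0$ for type {\rm I}. To each pair $(l,\mu)$ there corresponds exactly one irreducible $\Spin(d+1)$ multiplet of bound states. It has highest weight $(l,\mu)$ and energy
\begin{gather}\label{E}
E=-\frac{\kappa^2}2=-\frac{\alpha^2|c_\mu|^2}{2(N^2+\theta^2)}.
\end{gather}
It is spanned by the rotations of the functions
\begin{gather}\label{psi}
\psi=\Phi_l(-\ri\nabla+\ri\kappa e_d)\;r^{l+\frac12+\ri X}{\cal K}_{l+\frac12+\ri X}(\kappa r)\,w,
\end{gather}
where $w$ solves (\ref{mat}) and lies in $W_\mu$ (type {\rm I}) or $W_\mu\oplus W_\mu$ (type {\rm II}). These multiplets exhaust the point spectrum. The rest of the spectrum is $[0,\infty)$ and is absolutely continuous.
\end{theorem}

Outside the exceptional case, (\ref{E}) takes the form
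\begin{gather*}
E=-\frac{\alpha^2}{2(N^2+\theta^2)\prod_{k=1}^q(m_k^2+\theta^2)}.
\end{gather*}
For $\theta=0$ the rule is simple: each negative eigenvalue of $\Lambda$ acts as the charge of its own Balmer series, and every series starts at $N=s+\frac{d-1}2$.

\section{Particular systems}

\subsection{Arbitrary spin in three dimensions}

For $d=3$ the weight $\mu=m_1$ is an eigenvalue $\nu$ of ${\bf S}\cdot{\bf n}$. The systems of type I are exactly those of \cite{N13}. For integer $s$, $V$ is $\alpha/r$ times the projector onto $\nu=0$. For half-integer $s$, $V=\alpha r^{-1}({\bf S}\cdot{\bf n})^{-1}$. By Theorem \ref{T2} there are no other nonzero potentials for a single spin $s$. With $N=s+1,s+2,\dots$, the complete list of levels is
\begin{align*}
E&=-\frac{\alpha^2}{2N^2},&&\nu=0&&(s\text{ integer},\ \alpha<0),\\
E&=-\frac{\alpha^2}{2\nu^2N^2},&&|\nu|=\tfrac12,\tfrac32,\dots,s,\quad\alpha\nu<0&&(s\text{ half-integer}).
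\end{align*}
A multiplet has dimension $N^2-\nu^2$ and contains each total angular momentum $j=|\nu|,\dots,N-1$ once. Multiplets with equal $|\nu|N$ have the same energy.

Realize $W$ by symmetric spinors of rank $2s$, take $w$ with $S_3w=\nu w$, and put ${\bf z}=-\ri\nabla+\ri\kappa{\bf e}_3$. Then (\ref{psi}) becomes
\begin{gather}\label{psi3}
\psi=({\bf z}^2)^{N-s-1}\,(\boldsymbol\sigma\cdot{\bf z}\,\sigma_3)^{\otimes2s}\;r^{N-\frac12}{\cal K}_{N-\frac12}(\kappa r)\,w .
\end{gather}
Thus the eigenvectors are elementary functions for integer spin. For half-integer spin they are combinations of ${\cal K}_0$ and ${\cal K}_1$ with elementary coefficients. The rotations of (\ref{psi3}) span the multiplet, so its projection on each admissible $j$ is nonzero and gives the corresponding separated solution. The case $s=\frac32$ supplies the explicit eigenvectors missing in \cite{N13}.

Two levels listed in the arXiv version of \cite{N13} do not occur. One is $N=1$ for $s=1$. It would have $j=0$, but this channel is a Coulomb problem with orbital momentum $1$. The other is $N=\frac32$ in the branch $|\nu|=\frac12$ for $s=\frac32$. It would have $j=\frac12$, but this channel coincides with the channel $j=\frac32$ of spin $\frac12$, where $N\ge\frac52$.

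\subsection{Antisymmetric tensors}

For tensors of rank $k$, $1\le k<(d-1)/2$, the set $P(\lambda)$ consists of the two weights with $k-1$ and $k$ unit entries. By (\ref{rec}) their charges are in the ratio $(d+1-2k):(d-1-2k)$. Formula (\ref{E}) then reproduces the two series of \cite{KLPW}. In particular, for vectors in $d\geq4$ the transverse series, which is discarded in \cite{N14}, is present.

\subsection{A logarithmically rotating Coulomb potential}

The simplest system with $X\neq0$ has two components and $S_{ab}=0$. Absorbing the constant (\ref{c}) into $\alpha$ and into a phase of the basis, we obtain
\begin{gather*}
H=\frac{p^2}2+\frac\alpha r\big(\sigma_1\cos(2\theta\ln r)-\sigma_2\sin(2\theta\ln r)\big),\qquad
K_a=\tfrac12\{p_b,L_{ab}\}+\theta\sigma_3p_a+x_aV.
\end{gather*}
Its levels are
\begin{gather*}
E=-\frac{\alpha^2}{2(N^2+\theta^2)},\qquad N=\tfrac{d-1}2,\ \tfrac{d+1}2,\ \dots,
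\end{gather*}
with the multiplicities of the hydrogen atom. For $\theta\neq0$ the potential is not homogeneous, so it admits no LRL vector with $X=0$. There is no conflict with the uniqueness theorem of \cite{N13a}, where the two components carry spin $\frac12$. We have not found this system, or its analogues with spin, in the literature.

\section{Discussion}

Theorems \ref{T1}--\ref{T3} list all Hamiltonians $\frac12p^2+V$ with an LRL vector in the sense of Section II, and give all their bound states. The ansatz of \cite{N13,N14} turns out to be forced for an irreducible spin and a nonzero potential. For reducible spin it misses exactly the systems with $\theta\ne0$.

The solution does not use separation of variables or shape invariance. The radial systems grow with the spin, but the highest vectors of the hidden symmetry always reduce to derivatives of a single Bessel function of $r$.

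Our definition requires the classical principal part of $K_a$ and the closure relation (\ref{al2}). We have not classified vector integrals which lack one of these properties. Hamiltonians with gauge fields or spin-orbit terms, such as those of \cite{Meng,DWY}, are also outside the class considered. The scattering matrices of the systems in Theorem \ref{T2}, and their analogues in curved spaces, remain to be computed.

\appendix
\section{Representations of the rotation group}

The branching rule $\Spin(d)\supset\Spin(d-1)$ and fact (A1) are due to Gelfand and Tsetlin \cite{GT}; see also \cite{BR}.

(A1) In $W_\lambda$ the block $B^{\mu'\mu}$ vanishes unless $\mu'=\mu\pm\varepsilon_k$ or, for even $d$, $\mu'=\mu$. If $\mu$ and $\mu'=\mu\pm\varepsilon_k$ both belong to $P(\lambda)$, then $\Pi_{\mu'}B_i\Pi_\mu\ne0$ for some $i$.

(A2) There is a unitary map $I:W_{\bar\lambda}\to W_\lambda$ which commutes with $S_{ij}$ and with the blocks $B^{\mu'\mu}$, $\mu'\neq\mu$, and anticommutes with the blocks $B^{\mu\mu}$. If $\bar\lambda=\lambda$, all $B^{\mu\mu}$ vanish and we take $I=1$. If $\bar\lambda\ne\lambda$, some $B^{\mu\mu}$ is nonzero.

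For odd $d$ this follows from (A1). For even $d$, the reflection $x_d\to-x_d$ gives a unitary map $R:W_{\bar\lambda}\to W_\lambda$ which commutes with $S_{ij}$ and anticommutes with $B_i$. If $\bar\lambda=\lambda$, then $R$ is a scalar on each $W_\mu$, so $B^{\mu\mu}=0$. If $\bar\lambda\neq\lambda$, put
\begin{gather*}
I=R\sum_\mu(-1)^{\sum_k(\mu_k-\lambda_k)}\Pi_\mu .
\end{gather*}
It has the stated properties by (A1). If all $B^{\mu\mu}$ vanished, it would intertwine two inequivalent representations.

(A3) Let Dirac matrices $\gamma_1,\dots,\gamma_d$ act in a faithful module ${\cal S}$ of the complex Clifford algebra. The rule $e_ae_0\mapsto\ri\gamma_a$, $e_ae_b\mapsto\gamma_a\gamma_b$ turns ${\cal S}$ into a representation of $\Spin(d+1)$ which contains all its fundamental spinors. In this representation $J_{d0}=\frac12\gamma_d$. Every irreducible representation of $\Spin(d+1)$ with highest weight $(l,\mu)$ occurs in ${\cal S}^{\otimes2l}$.

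Indeed, ${\cal S}\otimes{\cal S}$ contains all exterior powers of the vector representation. The weight $(l,\mu)$ is a sum of $\lfloor l\rfloor$ highest weights of their irreducible components and, for half-integer $l$, of one spinor highest weight. The tensor product of the corresponding highest vectors generates the required representation. By restriction, $W_\lambda$ occurs in ${\cal S}^{\otimes 2l}$ for $l=s,s+1,\dots$.

\end{document}
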